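\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\re{Re}
\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Mu}{\mathrm{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\op}{\mathrm{op}}
\newcommand\sub{\subseteq}
\newcommand\col{\colon}

\begin{document}

\title[Contractive projections and conditional expectations]
{Contractive projections on ternary rings of operators and conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

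\begin{abstract}
It is shown that every normal contractive projection on a $W^*$-TRO, cut down to its support, factors through a unique conditional expectation from the linking algebra onto the von Neumann algebra generated by its range. No assumption is made on the range. We determine when the cut-down projection is itself a corner of a positive contraction, and find the exact form of the Salmi--Skalski extension theorem for degenerate inclusions. A version for noncommutative $L^p$-spaces is also proved: the Mazur maps identify the contractively complemented subspaces of $L^p(M)$ for all $p\in[1,\infty)\setminus\{2\}$, and for these $p>1$ every $2$-contractive projection is a corner of a conditional expectation.
\end{abstract}

\maketitle

A ternary ring of operators (TRO) is a closed space of Hilbert space operators which contains $ab^*c$ whenever it contains $a$, $b$ and $c$. It is a corner of a $C^*$-algebra, its linking algebra, and one would like to know which maps on a TRO come from positive maps on that algebra. Salmi and Skalski (\cite{SaS}) proved that a contractive projection onto a nondegenerate sub-TRO extends uniquely to a conditional expectation between the linking algebras, and gave a parallel result for normal projections on $W^*$-TROs. The range of a general contractive projection is only isometric to a Jordan triple (\cite{FR85}). For faithful normal \emph{positive} projections, Haagerup and St\o rmer (\cite{HS}) asked whether there is nevertheless an underlying conditional expectation onto the von Neumann algebra generated by the range. Jen\v{c}ov\'a and van Luijk (\cite{JvL}) recently showed that there is.

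In this paper we remove all these hypotheses. Theorem~\ref{thm:main} attaches a conditional expectation to an arbitrary normal contractive projection on a $W^*$-TRO. Its proof reduces to the positive case by means of a graded Lie algebra of multiplication operators. We then describe the projections which have positive extensions (Theorem~\ref{thm:rev}) and treat all inclusions of norm closed TROs (Theorem~\ref{thm:cstar}).

The last section carries the result over to noncommutative $L^p$-spaces. Arazy and Friedman (\cite{AF}) classified the contractively complemented subspaces of Schatten classes and raised the problem for general von Neumann algebras; see \cite{Arh26} for its present state. Theorem~\ref{thm:Lp} reduces this problem to the case $p=1$, where Theorem~\ref{thm:main} applies.

\section{Notation and preliminaries}

We write $a\circ b=\frac12(ab+ba)$ and use $\langle\,\cdot\,\rangle$ for norm closed linear spans. The linking algebra of a TRO $T$ is
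\[
\A_T=\begin{pmatrix}\langle TT^*\rangle&T\\T^*&\langle T^*T\rangle\end{pmatrix}.
\]
If $T$ is weak* closed (a $W^*$-TRO), then $\R_T$ is the weak* closure of $\A_T$. The two diagonal units are denoted by $e$ and $f$, so that $T=e\A_Tf$. A \emph{conditional expectation} is a contractive projection onto a $C^*$-subalgebra, which need not contain the unit. It is automatically a completely positive bimodule map.

Put $L(x,y)t=xy^*t+ty^*x$. A closed subspace $X\sub T$ is a \emph{subtriple} if $L(x,y)X\sub X$ for all $x,y\in X$. By Corollary~1 of \cite{FR84}, every contractive projection $P$ on $T$ satisfies
\begin{equation}\label{eq:FR}
PL(a,b)t=PL(a,b)Pt,\qquad P(at^*a)=P\bigl(a(Pt)^*a\bigr)\qquad(a,b\in P(T),\ t\in T).
\end{equation}

A normal functional $\varphi$ on a $W^*$-TRO $T$ is extended to $\R_T$ by $\varphi(m)=\varphi(emf)$. In its polar decomposition $\varphi=\omega_\varphi(v_\varphi^*\,\cdot\,)$ we call $v_\varphi\in T$ the \emph{phase}. We put $l_\varphi=v_\varphi v_\varphi^*$ and $r_\varphi=v_\varphi^*v_\varphi$; the latter is the support of $\omega_\varphi$. Recall that a contraction at which $\varphi$ takes the value $\|\varphi\|$ has the form $v_\varphi+b$ with $l_\varphi b=br_\varphi=0$.

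The next proposition goes back to Friedman and Russo (\cite{FR85}). We derive it from \eqref{eq:FR} in the form needed below.

\begin{proposition}\label{prop:red}
Let $P$ be a normal contractive projection on a $W^*$-TRO $T$. Put $\X=\{\varphi\in T_*;\,\varphi P=\varphi\}$, $e_0=\bigvee_{\varphi\in\X}l_\varphi$ and $f_0=\bigvee_{\varphi\in\X}r_\varphi$. Then $e_0a=af_0$ for $a\in P(T)$, and $P_0=e_0P(\cdot)f_0$ is a normal contractive projection with $PP_0=P$ and $P_0P=P_0$. Its range $X$ is a subtriple and is the weak* closed span of the phases $v_\varphi$, $\varphi\in\X$. For $x,y\in X$ the map $P_0$ commutes with $L(x,y)$ and with $t\mapsto xt^*x$.
\end{proposition}

\begin{proof}
Let $\varphi,\psi\in\X$ and write $P(v_\varphi)=v_\varphi+b$ as above, so that $Pb=0$. With $c=P(v_\psi)$, \eqref{eq:FR} gives $P(cb^*b+bb^*c)=PL(c,Pv_\varphi)b=0$. Applying $\psi$ we obtain
\[
\omega_\psi(b^*b)+\omega_\psi(v_\psi^*bb^*v_\psi)=0.
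\]
Hence $br_\psi=l_\psi b=0$ for all $\psi\in\X$, that is, $e_0b=bf_0=0$. The elements $P(v_\varphi)$ span a weak* dense subspace of $P(T)$, because $\psi(Pv_\psi)=\|\psi\|$ for $\psi\in\X$. So $e_0a=af_0$ on $P(T)$. As $P(t)=P(e_0tf_0)$, the map $P_0$ is a projection satisfying the two stated identities. It has the same invariant functionals as $P$, and its range is spanned by their phases.

Let $x\in X$. By \eqref{eq:FR} for $P_0$, the space $\X$ is stable under composition with $L(x,x)$, and therefore with the isometries $t\mapsto e^{isxx^*}te^{isx^*x}$, $s\in\mathbb R$. These isometries then permute the phases, so they preserve $X$. Differentiating and polarising shows that $X$ is a subtriple. The last assertion now follows from \eqref{eq:FR}.
\end{proof}

We denote by $Y$ the $W^*$-TRO generated by $X$. Then $N:=\R_Y\sub\R_T$ is the weak* closed $*$-algebra generated by $X$, and its unit is $1_N=e_0+f_0$.

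Let $A$ be a von Neumann algebra with a faithful normal state $\omega$, whose density in Haagerup's $L^1(A)$ is $D$. Put $(a\mid b)_\omega=\tr(D^{1/2}aD^{1/2}b^*)$. Let $Q\col A\to A$ be a unital positive projection with $\omega Q=\omega$. By \cite{ES}, $J=Q(A)$ is a weak* closed Jordan $*$-subalgebra, and $Q(x\circ a)=x\circ Q(a)$ for $x\in J$. The following lemma is essentially the theorem of Jen\v{c}ov\'a and van Luijk (\cite{JvL}, Section~4), and we include a proof only for completeness.

\begin{lemma}\label{lem:pos}
The map $Q$ is symmetric for $(\cdot\mid\cdot)_\omega$, and $B=J''$ is invariant under $\sigma^\omega$. If $u\in A$ is unitary and $\Ad u$ commutes with $Q$, then $\sigma_t^\omega(u)\in uB$.
\end{lemma}

\begin{proof}
By \cite{AC}, a unital positive state preserving map $\Phi$ has an adjoint $\Phi^\sharp$ of the same kind for these inner products, and $\Phi^\sharp$ is completely positive if $\Phi$ is. The symmetric map $\Psi=\Phi^\sharp\Phi$ satisfies
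\[
\|\Psi a\|_\omega^{2^n}\le\|\Psi^{2^n}a\|_\omega\|a\|_\omega^{2^n-1}\le\|a\|\,\|a\|_\omega^{2^n-1}.
\]
So $\Psi$ and $\Phi$ are contractive for the Hilbert norms. In particular $Q$ is an orthogonal projection.

The inclusion $\iota\col B\to A$ and the map $Q\col A\to B$ are both Hilbert contractions, so $\iota$ is isometric on $J$. Hence $F=\iota^\sharp$ fixes $J$. The fixed points of the completely positive state preserving map $F|_B$ form a von Neumann algebra. Thus $F$ is an $\omega$-preserving conditional expectation onto $B$, and $B$ is $\sigma^\omega$-invariant by Takesaki's theorem (\cite{Tak}, IX.4.2).

For $x\in J$ we have $\omega(x\circ QFa)=\omega(x\circ a)=\omega(x\circ Qa)$, so $QF=Q$. The state $\omega(u\cdot u^*)$ is $Q$-invariant and hence $F$-invariant. Its Connes cocycle $u^*\sigma^\omega_t(u)$ relative to $\omega$ therefore lies in $B$.
\end{proof}

\section{Main result}

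Throughout this section we keep the notation of Proposition~\ref{prop:red}.

\begin{theorem}\label{thm:main}
Let $P$ be any normal contractive projection on a $W^*$-TRO $T$. There is exactly one conditional expectation $E$ from $\R_T$ onto $\R_Y$ such that
\[
P(E(t))=P(t)\qquad(t\in T).
\]
It is normal, and faithful on $1_N\R_T1_N$. For $m\in\R_T$, the value $E(m)$ is the unique $n\in\R_Y$ such that
\begin{equation}\label{eq:formula}
P(anb)=P(amb)\qquad(a\in e\R_Y,\ b\in\R_Yf).
\end{equation}
Moreover $E|_T=P_0$ if and only if $X$ is a sub-TRO.
\end{theorem}

\begin{proof}
Let pairs $d=(a,b)\in N\oplus N^\op$ act on $T$ by $d\cdot t=at+tb$. Let $\fl$ be the linear span of the pairs $\ell(x,y)=(xy^*,y^*x)$ with $x,y\in X$. Its action commutes with $P_0$. It is a self-adjoint Lie algebra, since $[d,\ell(x,y)]=\ell(d\cdot x,y)-\ell(x,d^*\cdot y)$. Products of second components of elements of $\fl$ span a weak* dense subspace of $f_0Nf_0$.

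Fix $\varphi\in\X$ of norm one and drop the index $\varphi$ from $v,l,r,\omega$. Put $A=r\R_Tr$. We first show that $rNr$ is invariant under the modular group of the faithful state $\omega$ of $A$.

The map $t\mapsto ltr$ is the square of $t\mapsto vt^*v$, so it commutes with $P_0$. Therefore $Q(y)=v^*P_0(vy)$ is a unital contractive, hence positive, projection on $A$. It preserves $\omega$, and its range $J$ lies in $rNr$.

The element $(l,r)=\ell(v,v)$ grades $\fl$ as $\fl_+\oplus\fl_0\oplus\fl_-$. Here $\fl_0$ is the commutant of $(l,r)$ in $\fl$, $\fl_+=\fl_-^*$, and $\fl_-$ consists of the pairs with
\begin{equation}\label{eq:minus}
a=l^\perp al,\qquad b=rbr^\perp.
\end{equation}
Using commutators, any product of second components can be written as a linear combination of ordered products, with the factors from $\fl_+$ on the left and those from $\fl_-$ on the right. Factors of the first kind are killed by $r$ on the left, and those of the second kind by $r$ on the right. Hence $rNr$ is generated by the elements $\beta=rb$, where $(a,b)\in\fl_0$ is self-adjoint.

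For such a pair put $\alpha=v^*av$. Then $y\mapsto\alpha y+y\beta$ commutes with $Q$. Taking $y=r$ gives $\alpha+\beta\in J$. Subtracting Jordan multiplication by $\alpha+\beta$, we see that $y\mapsto[\alpha-\beta,y]$ commutes with $Q$. So $rNr$ is generated by $J$ and by unitaries $u=e^{is(\alpha-\beta)}$ for which $\Ad u$ commutes with $Q$. By Lemma~\ref{lem:pos} it is $\sigma^\omega$-invariant.

Takesaki's theorem now gives an $\omega$-preserving conditional expectation $F$ from $A$ onto $rNr$. Let $z_\varphi$ be the central support of $r$ in $N$. Choose partial isometries $w_i\in N$, one of them equal to $r$, with $w_i^*w_i\le r$ and $\sum w_iw_i^*=z_\varphi$. Then
\[
E_\varphi(m)=\sum_{i,j}w_iF(w_i^*mw_j)w_j^*
\]
is a normal conditional expectation from $\R_T$ onto $z_\varphi N$, faithful on $z_\varphi\R_Tz_\varphi$. For $t\in T$ we have $\varphi(E_\varphi t)=\omega(F(v^*tr))=\varphi(t)$.

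Take a maximal family $(\varphi_i)$ of unit vectors in $\X$ whose central supports $z_i$ are mutually orthogonal, and put $E=\sum E_{\varphi_i}$. As $E$ is an $N$-bimodule map, the closed space $\X'=\{\psi\in\X;\,\psi E=\psi\}$ is stable under composition with every $L(x,y)$, $x,y\in X$. It contains all the $\varphi_i$. Let $I$ be its annihilator in $X$, so that $\fl\cdot I\sub I$. For $x\in I$ and $\varphi=\varphi_i$,
\begin{equation}\label{eq:orth}
0=\varphi(L(v,x)x)=\omega(x^*x)+\omega(v^*xx^*v),
\end{equation}
whence $xr=lx=0$. Since $xb=(a,b)\cdot x-ax$ for $(a,b)\in\fl$, induction gives $xb_1\cdots b_nr=0$ for all second components $b_k$. Thus $xNr=0$, that is, $xz_i=0$.

Suppose that $x\in I$ is nonzero. Then $xx^*xx^*x$ is a nonzero element of $X$, so $t\mapsto\psi(xx^*tx^*x)$ is nonzero for some $\psi\in\X$. This functional belongs to $\X$ by Proposition~\ref{prop:red}, and its central support is orthogonal to every $z_i$. This contradicts maximality. So $I=0$ and $\X'=\X$. It follows that $PE=P$ on $T$ and that $\sum z_i=1_N$.

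Any conditional expectation onto $N$ with $PE=P$ satisfies \eqref{eq:formula}, by the bimodule property. Suppose $k\in N$ and $P(akb)=0$ for all $a,b$ as in \eqref{eq:formula}. Taking $a=v_\varphi n^*k^*$ and $b=nr_\varphi$ with $n\in N$, and applying $\varphi\in\X$, we get $knr_\varphi=0$. So $k=0$, which proves both uniqueness statements. Finally, $E(T)=Y$, and if $X=Y$ then $P_0=P_0E=E$ on $T$.
\end{proof}

The passage from $P(T)$ to $X$ cannot be avoided. Let $M$ be a non-injective factor and $\theta\col M\to B(H)$ a normal unital $*$-antihomomorphism. The range of the projection $(a,b)\mapsto(a,\theta(a))$ on $M\oplus B(H)$ generates $M\oplus\theta(M)$, and there is no conditional expectation onto this algebra.

When $X$ is not a sub-TRO, $P_0$ may still have a positive extension. Following \cite{BFT}, call $X$ \emph{reversible} if it contains
\[
x_1x_2^*x_3\cdots x_{2n}^*x_{2n+1}+x_{2n+1}x_{2n}^*\cdots x_3x_2^*x_1
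\]
whenever all $x_k\in X$. The next result is a ternary analogue of St\o rmer's theorem on decomposable positive projections (\cite{Sto}).

\begin{theorem}\label{thm:rev}
The projection $P_0$ extends to a positive contraction on $\R_T$ if and only if $X$ is reversible. In that case there are an involutive Jordan $*$-automorphism $\tau$ of $N$ and a central element $c\in N_+$ with $c+\tau(c)=1_N$ such that $P_0$ is extended by the normal positive contractive projection
\[
m\mapsto cE(m)+\tau(cE(m)).
\]
\end{theorem}

\begin{proof}
Let $\Phi$ be a positive contractive extension and let $\varphi\in\X$. The functional $\varphi\Phi$ attains its norm at $v_\varphi$, so $\varphi\Phi(m)=\varphi\Phi(l_\varphi mr_\varphi)=\varphi(m)$. By uniqueness of the Jordan decomposition, $|\varphi+\varphi^*|$ is $\Phi$-invariant too, and its support is $l_\varphi+r_\varphi$. Hence $1_N\Phi(\cdot)1_N$ has a faithful family of invariant positive functionals on $1_N\R_T1_N$. By Kadison's inequality its fixed points form a Jordan $*$-algebra $\mathcal F$, and $\mathcal F\cap T=X$.

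Let $\mathcal B$ be the Jordan algebra generated by $\fl$ in $N\oplus N^\op$. Then $a+b\in\mathcal F$ for $(a,b)\in\mathcal B$, and so $ax+xb=2(a+b)\circ x\in X$ for $x\in X$. Commutators with elements of $\fl$ are derivations preserving $\fl$, so they preserve $\mathcal B$. Therefore $\mathcal B$ contains all associative products of elements of $\fl$. This gives reversibility.

Conversely, let $X$ be reversible and let $\mathcal N\sub N\oplus N^\op$ be the von Neumann algebra generated by the pairs $(x,x)$, $x\in X$. It is invariant under the flip and maps onto both summands. Hence there is a central projection $z\in N$ such that $\mathcal N$ is the sum of $zN\oplus zN^\op$ and the graph of an involutive $*$-antiautomorphism $\tau$ of $(1_N-z)N$. Extend $\tau$ by the identity on $zN$. Then $\tau$ fixes $X$ and preserves $Y$. Reversibility means that $y+y'\in X$ for all $(y,y')\in\mathcal N\cap(Y\oplus Y)$. So $X=\{y\in Y;\,\tau(y)=y\}$.

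Apply Theorem~\ref{thm:main} to the projection on $Y\oplus Y$ sending $(y,y')$ to $(x,x)$, where $x=\frac12P_0(y+\tau(y'))$. Its phases are the pairs $(v_\varphi,v_\varphi)$, so they generate the diagonal copy of $N$. A conditional expectation from $N\oplus N$ onto the diagonal is given by $(n,n')\mapsto cn+(1_N-c)n'$ with $c$ central and $0\le c\le1_N$. Evaluating at $(y,0)$ we get
\[
P_0(y)=P_0(cy+\tau(cy))=cy+\tau(cy)\qquad(y\in Y).
\]
Taking $y\in X$ shows that $c+\tau(c)=1_N$. As $P_0=P_0E$ on $T$, the proof is complete.
\end{proof}

For example, let $s_1,\dots,s_4\in M_4$ be anticommuting symmetries. The span of $1,s_1,\dots,s_4$ is the range of a unital positive projection (\cite{ES}). It is not reversible, since it does not contain $s_1s_2s_3s_4$. So this projection has no positive contractive extension to $M_2(M_4)$.

\section{Extension to norm closed TROs}

We now return to the setting of \cite{SaS}, without nondegeneracy. Multiplier algebras are denoted by $\Mu(\cdot)$.

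\begin{theorem}\label{thm:cstar}
Let $P$ be a contractive projection from a TRO $T$ onto a nonzero sub-TRO $X$. Then $P$ has a unique extension to an $\A_X$-bimodule map $\widehat E\col\Mu(\A_T)\to\Mu(\A_X)$, and $\widehat E$ is unital and completely positive. Moreover:
\begin{enumerate}
\item $P$ extends to a conditional expectation from $\A_T$ onto $\A_X$ if and only if for every $t\in T$ the maps $x\mapsto P(tt^*x)$ and $x\mapsto P(xt^*t)$ on $X$ are multiplications by elements of $\langle XX^*\rangle$ and $\langle X^*X\rangle$, respectively.
\item If $T$ and $X$ are $W^*$-TROs, then $\widehat E$ is a conditional expectation from $\R_T$ onto $\R_X$. It is normal if and only if $P$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $P^{**}$, noting that $\R_{T^{**}}=\A_T^{**}$. The projection $1_N$ commutes with $X$, so $\kappa(n)=n1_N$ is a $*$-homomorphism from $\A_X$ onto a weak* dense subalgebra of $N$. It is injective on $X$, hence injective. So it identifies $\Mu(\A_X)$ with the idealiser of $\kappa(\A_X)$ in $N$. The range of $(P^{**})_0$ is the weak* closure of $\kappa(X)$, a sub-TRO, and therefore $E|_T=\kappa P$.

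For $m\in\Mu(\A_T)$ and $n\in\A_Xf$ we have $eE(m)\kappa(n)=E(emn)\in\kappa(X)$. As $\A_X=\langle\A_Xf\A_X\rangle$, it follows that $eE(m)\kappa(\A_X)\sub\kappa(\A_X)$. The same holds with $e$ and $f$ exchanged, and with $m^*$ in place of $m$. So $\widehat E=\kappa^{-1}E$ takes values in $\Mu(\A_X)$.

Every bimodule extension of $P$, defined on $\A_T$ or on $\Mu(\A_T)$, satisfies
\begin{equation}\label{eq:hat}
a\widehat E(m)b=P(amb)\qquad(a\in e\A_X,\ b\in\A_Xf).
\end{equation}
This determines it, because $e$ and $f$ are full. Thus $P$ extends to a conditional expectation exactly when $\widehat E(\A_T)\sub\A_X$. Since $\widehat E(tt^*)x=P(tt^*x)$ and $x\widehat E(t^*t)=P(xt^*t)$, this is (1).

In the situation of (2), $\A_T$ is a weak* dense ideal of $\R_T$, so $\Mu(\A_T)=\R_T$. Likewise $\Mu(\A_X)=\R_X$. The map $\widehat E$ fixes $\R_X$ by the bimodule property, and the claim on normality follows from \eqref{eq:hat}.
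\end{proof}

If $X$ is nondegenerate, then $\A_T=\langle\A_X\A_T\rangle$, so $\widehat E(\A_T)\sub\A_X$ and we recover Theorem~2.1 of \cite{SaS}. Multipliers are needed in general. If $C=\langle XX^*\rangle$ is not unital, then $X$ is contractively complemented in the TRO of rows $T=(X\;\;\widetilde C)$, where $\widetilde C$ is the unitisation. A conditional expectation from $\A_T$ onto $\A_X$ would send $1\in\widetilde C=\langle TT^*\rangle$ to a unit for $C$.

\section{Extension to $L^p$-spaces}

Let $M$ be any von Neumann algebra and $L^p=L^p(M)$ its Haagerup space (\cite{Terp}), with $L^\infty=M$. Adjoints refer to the pairing $(k\mid g)=\tr(g^*k)$, and $p'$ is the conjugate exponent. The \emph{phase} of $h=v|h|$ is $v$. For $1\le p,q<\infty$ the Mazur map
\[
\mu_{p,q}\col L^p\to L^q,\qquad v|h|\mapsto v|h|^{p/q},
\]
is a homeomorphism, and it is Lipschitz on bounded sets if $p\ge q$ (\cite{Ric}). If $P$ is a contractive projection on $L^p$ and $p>1$, then by uniqueness of norming functionals $j=\mu_{p,p'}$ maps $\ran P$ onto $\ran P^*$.

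We also use a standard principle (compare \cite{Cal}).
\begin{itemize}
\item[(N)] Suppose a weak* closed subspace $Z\sub L^{q'}$ norms a closed subspace $V\sub L^q$. Then $V$ embeds isometrically in $Z_*$, so every bounded functional on $V$ comes from $Z$. If no nonzero element of $Z$ annihilates $V$, then $L^q\to Z_*\cong V$ is a contractive projection.
\end{itemize}

For a nonsingular positive $\rho\in L^p(A)$ write $\sigma_t=\Ad\rho^{it}=e^{it\delta}$. Let $A_0\sub A$ be the weak* dense $*$-algebra of elements with compact $\sigma$-spectrum. Smooth functions of $\delta$ act on $A_0$, and $\rho^sa=e^{s\delta}(a)\rho^s$ for $a\in A_0$.

\begin{lemma}\label{lem:mazur}
In the setting of Lemma~\textup{\ref{lem:pos}}, let $V_q$ be the closure of $D^{1/2q}JD^{1/2q}$ in $L^q(A)$, $1\le q<\infty$. Then $\mu_{p,q}(V_p)=V_q$, and $V_1$ norms $J$. The phases of elements of $V_q$ lie in $J$ and include all projections of $J$. The elements with unitary phase are dense in $V_q$.
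\end{lemma}

\begin{proof}
Take $\rho=D$. As $Q$ is symmetric for $(\cdot\mid\cdot)_\omega$, its preadjoint maps $L^1(A)$ into $V_1$, so $V_1$ norms $J$. It is also symmetric for the form $\omega(b^*\circ a)$. Relative to $(\cdot\mid\cdot)_\omega$ this is the form of $\cosh(\delta/2)$, with $A$ as a core. So $Q$ commutes with the even functions of $\delta$, as in \cite{HS}. Thus $J_0=J\cap A_0$ is weak* dense in $J$ and stable under $\sigma_z+\sigma_{-z}$ for $z\in\mathbb C$.

We claim that for $x,y\in J_0$ and $s,t\in\mathbb C$
\begin{equation}\label{eq:H}
H(s,t):=\sigma_s(x)\sigma_t(y)+\sigma_{-t}(y)\sigma_{-s}(x)\in J.
\end{equation}
Clearly $H(0,0)\in J$. The adjoint of $a\mapsto x^*a+ax^*$ is $a\mapsto\sigma_{i/2}(x)a+a\sigma_{-i/2}(x)$, so the latter commutes with $Q$ and $H(i/2,0)\in J$. Replace $x$ by $\sigma_z(x)+\sigma_{-z}(x)$. We find that, modulo $J$, the entire function $H(\cdot,0)$ is odd about both $0$ and $i/2$. It therefore has period $i$. Being bounded on horizontal strips, it vanishes by Liouville's theorem.

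Now apply $\sigma_t+\sigma_{-t}$ first to $y$, and then to $H(s,0)$. Modulo $J$ this gives
\[
H(s,t)\equiv-H(s,-t),\qquad H(s+t,t)\equiv-H(s-t,-t).
\]
So $H(\cdot,t)$ has period $2t$ modulo $J$. For non-real $t$ it is then congruent to $H(0,t)$, which lies in $J$ by the first case with $x$ and $y$ exchanged. Continuity gives \eqref{eq:H} for all $t$.

Let $W$ be the weak* closed span of the elements $D^{it/2}xD^{it/2}$, $x\in J$, $t\in\mathbb R$, in the core $A\rtimes_\sigma\mathbb R$. By \eqref{eq:H} it is a Jordan $*$-algebra. In the regular representation, the slice map defined by a real even $\eta\in L^2(\mathbb R)$ sends $D^{it/2}xD^{it/2}$ to
\[
\int\eta(s+t/2)\,\eta(s-t/2)\,\sigma_{-s}(x)\,ds.
\]
This lies in $J$, because the weight is even in $s$. Letting $\eta^2$ tend to the point mass at $0$, we obtain $W\cap A=J$.

Let $\overline W$ be the closure of $W$ in measure and put $V_q'=\overline W\cap L^q(A)\supseteq V_q$. Continuous functional calculus is continuous in measure (\cite{Tik}). Hence $v\phi(|k|)\in W$ whenever $k=v|k|\in\overline W$ and $\phi$ is bounded and continuous with $\phi(0)=0$. So the Mazur maps permute the spaces $V_q'$, and their phases lie in $W\cap A=J$.

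To see that $V'_q=V_q$, put $V'_\infty=J$. By (N) it suffices to show that a self-adjoint $g\in V'_{q'}$ annihilating $V_q$ is zero. For $x\in J_0$ we have
\[
x\circ D^{1/q}=D^{1/2q}\cosh(\delta/2q)(x)D^{1/2q}\in V_q,
\]
so $J\circ D^{1/q}\sub V_q$. Pairing $g$ with $\sgn(g)\circ D^{1/q}$ gives $\tr(|g|D^{1/q})=0$, and so $g=0$. Also, a projection $x\in J$ is the phase of $xD^{1/q}x\in V_q$.

It suffices to prove the density statement for $q=1$. Let $k\in V_1$ have norm one. By the Russo--Dye theorem for Jordan $C^*$-algebras (\cite{WY}) there is a unitary of $J$, which we write as $w^2$ with $w\in J$ unitary, such that $k'=w^*kw^*$ has $\re\tr k'>1-\varepsilon$. Then $k'$ is within $\sqrt{2\varepsilon}$ of both $|k'|$ and $|k'^*|$. If $u$ is the phase of $k'$, the average of these two is $k''=u^*\circ k'\in V_1$. So $w(k''+\varepsilon D)w\in V_1$ is close to $k$, and its phase is $w^2$.
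\end{proof}

Given projections $l,r\in M$, put $\Pi_2k=lkr$, $\Pi_0k=l^\perp kr^\perp$ and $\Pi_1=1-\Pi_2-\Pi_0$. In the next two lemmas $P$ is a contractive projection on $L^p$ with $2<p<\infty$, and $h=v\rho$ is the polar decomposition of an element of $\ran P$. We put $l=vv^*$, $r=v^*v$ and $A=rMr$. The idea of differentiating the duality map is used in \cite{AF} and \cite{Arh26}.

\begin{lemma}\label{lem:peirce}
The map $P$ commutes with $\Pi_0$, $\Pi_1$, $\Pi_2$ and with $C\col k\mapsto vk^*v$.
\end{lemma}

\begin{proof}
Let $c_1,c_2\in M$ be skew-adjoint, let $z=z^*\in A$ commute with $\rho$, and let $k_0\in\Pi_0L^p$. Along the curve $e^{\varepsilon c_1}(h+\varepsilon hz+\varepsilon k_0)e^{\varepsilon c_2}$ the map $j$ can be computed explicitly. As $j$ is locally Lipschitz, its real directional derivative $\Theta$ at $h$ satisfies
\begin{equation}\label{eq:der}
\Theta(c_1h+hc_2+hz+k_0)=c_1j(h)+j(h)c_2+(p-1)j(h)z.
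\end{equation}
We shall see that these directions are dense. Then $\Theta\col L^p\to L^{p'}$ exists everywhere and is bounded and real linear.

Clearly $\Theta\Pi_0=0$. Off-diagonal $c_1,c_2$ give a dense subspace of $\Pi_1L^p$, on which $\Theta k=k\rho^{p-2}+|h^*|^{p-2}k$. Next let $k=v\rho^{1/2}a\rho^{1/2}$ with $a\in A_0$. There are three basic cases.
\begin{itemize}
\item If $a^*=-a$, then $k=v(\rho c+c\rho)$ with $c=(2\cosh\frac\delta2)^{-1}a$ skew-adjoint.
\item If $a^*=a$ and $0$ is not in its $\sigma$-spectrum, then $k=v(\rho c-c\rho)$ with $c=(2\sinh\frac\delta2)^{-1}a$ skew-adjoint.
\item If $a^*=a$ is fixed by $\sigma$, then $k=ha$.
\end{itemize}
By the mean ergodic theorem, every self-adjoint $a\in A_0$ is a bounded strong* limit of sums of elements of the last two kinds, with spectra in a fixed compact set. This proves density, and \eqref{eq:der} yields
\[
\Theta k=v\rho^{\frac{p-1}2}\bigl(m_+(\delta)a+m_-(\delta)a^*\bigr)\rho^{\frac{p-1}2},
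\]
where
\[
m_+(x)=\frac{\sinh(px/2)}{\sinh x},\qquad m_-(x)=\frac{\sinh((p-2)x/2)}{\sinh x}.
\]
These functions are even, and $0<m_-<m_+$.

The formulas show that $\re(\Theta k\mid k')$ is symmetric. Since $j(\ran P)\sub\ran P^*$, we have $P^*\Theta P=\Theta P$, and symmetry gives $\Theta P=P^*\Theta$. The same identity then holds for the linear part $\Theta_+$ and the antilinear part $\Theta_-$ of $\Theta$.

Define $\kappa\col L^p\to L^2$ to be $0$ on $\Pi_0L^p$, to be $k\mapsto k\rho^{p/2-1}+|h^*|^{p/2-1}k$ on $\Pi_1L^p$, and by
\[
\kappa(v\rho^{1/2}a\rho^{1/2})=v\rho^{p/4}\,m_+^{1/2}(\delta)(a)\,\rho^{p/4}.
\]
Then $(\Theta_+k\mid k')=(\kappa k\mid\kappa k')$. So $\kappa$ is bounded, with range dense in $\Pi_0^\perp L^2$. Its kernel is $\Pi_0L^p$, because the range of $\Theta_+$ is dense in $\Pi_0^\perp L^{p'}$. Hence $P$ preserves $\Pi_0L^p$ and induces an orthogonal projection on $\Pi_0^\perp L^2$.

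The form of $\Theta_-$ is represented on this Hilbert space by $(m_-/m_+)(\delta)C$, with $\delta$ transported to $\Pi_2L^2$ by $v$. The induced projection commutes with this operator, hence with its polar part $C$ and with $C^2=\Pi_2$. Thus $P$ commutes with $C$, $\Pi_1$ and $\Pi_2$ modulo $\Pi_0L^p$.

It remains to remove the error term. Let $k\in\Pi_iL^p$ with $i=1$ or $2$, and write $Pk=k_i+k_0$. Then $Pk_i=k_i+y$ with $y=k_0-Pk_0\in\Pi_0L^p$. Multiplying on both sides by suitable unitaries shows that $\|k_i-y\|=\|k_i+y\|\le\|k_i\|$. So $y=0$ by strict convexity. Hence $j(k_0)\in\ran P^*$, and $\|k_0\|^p=(Pk\mid j(k_0))=(k\mid j(k_0))=0$.
\end{proof}

\begin{lemma}\label{lem:positive}
The projection $R(k)=v^*P(vk)$ on $L^p(A)$ is positive.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peirce}, $R$ preserves adjoints. Let $k=k^*\in\ran R$ and $g=\varepsilon\rho+ik$ with $\varepsilon>0$. As $\rho$ is nonsingular, the phase $u$ of $g$ is unitary. Let $s$ be the spectral projection of $u$ for the closed left half-plane, and put $b=s|g|s$. Then
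\[
\varepsilon\tr(b^{p-1}\rho)=\re\tr(b^{p-1}g)=\re\tr(ub^p)\le0,
\]
so $b=0$ and $s=0$. Thus $u=e^{ia}$, where $a=a^*$ has norm at most $\pi/2$ and $\pm\pi/2$ are not eigenvalues.

Put $U_z(y)=e^{iza}ye^{iza}$. Lemma~\ref{lem:peirce}, applied to $R$ and $g$, shows that $R$ commutes with $U_n$ for $n\in\mathbb Z$. Since $\|U_z\|\le e^{\pi|\operatorname{Im}z|}$, the entire function $[R,U_z]/\sin\pi z$ is bounded. It tends strongly to $0$ along the imaginary axis, so it vanishes. Consequently $ak+ka\in\ran R$.

Let $\varepsilon\to0$. Then $|g|\to|k|$ and $u|g|\to ik$, so $uk_\pm\to\pm ik_\pm$. Approximating the argument function by trigonometric polynomials gives $ak_\pm\to\pm\frac\pi2k_\pm$. Hence $|k|\in\ran R$. Finally, if $k=Ry$ with $y\ge0$, then $k_-^{p-1}\in\ran R^*$. So $-\|k_-\|^p=\tr(k_-^{p-1}y)\ge0$, and $k\ge0$.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{thm:Lp}
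Let $1\le p,q<\infty$ with $p\ne2$. If $\X$ is the range of a contractive projection on $L^p(M)$, then $S^q=\mu_{p,q}(\X)$ is a linear subspace of $L^q(M)$ and is the range of a contractive projection.
\end{theorem}

\begin{proof}
Let $P$ be the projection. By duality we may assume that $p>2$ or $p=1$. If $p=1$, replace $P$ by the preadjoint of $(P^*)_0$, which has the same range. The conclusions of Lemmas~\ref{lem:peirce} and~\ref{lem:positive} then hold, by Proposition~\ref{prop:red} and the positivity of $Q$ in the proof of Theorem~\ref{thm:main}. Below, a \emph{phase} means the phase of an element of $\X$.

\emph{Local structure.} Let $h=w\rho\in\X$ have norm one, and put $l_w=ww^*$, $r_w=w^*w$ and $A=r_wMr_w$. As in \cite{AR}, positivity of $R$ lets us define $Q\col A\to A$ by $R(\rho^{1/2}a\rho^{1/2})=\rho^{1/2}Q(a)\rho^{1/2}$. This is a unital positive projection. It preserves the state with density $D=\rho^p$, because $R^*\rho^{p-1}=\rho^{p-1}$. With $J=Q(A)$ we have $\ran R=V_p$. By Lemma~\ref{lem:mazur},
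\[
S^q_w:=S^q\cap l_wL^qr_w=wV_q
\]
is a closed linear subspace. Moreover $S_w^\infty:=wJ$ is the weak* closed span of the phases lying in $l_wMr_w$, and it is normed by $S^1_w$. Put $S^\infty=\bigcup_wS_w^\infty$.

Let $\fg\sub M\oplus M^\op$ consist of the pairs $d=(a,b)$ such that the actions of $d$ and $d^*$ commute with $P$, where $d\cdot k=ak+kb$. This is a weak* closed self-adjoint Lie algebra. It contains $(l_w,r_w)$ for every phase $w$. As $wx$ is a phase for each projection $x\in J$, we get
\begin{equation}\label{eq:dx}
d_x:=(wxw^*,x)\in\fg\qquad(x\in J).
\end{equation}

For $d=(a,b)\in\fg$ write $e^dk=e^ake^b$. Take polar decompositions $e^al_w=w_1\alpha$ and $r_we^b=\beta w_2$, where $\alpha$ and $\beta$ are invertible in the respective corners. We claim that
\begin{equation}\label{eq:orbit}
e^dS^q_w=w_1S^q_ww_2\sub S^q\qquad(1\le q\le\infty).
\end{equation}
On $l_wL^pr_w$ the map $k\mapsto\alpha^2k\beta^2=l_w(e^{d^*}e^dk)r_w$ commutes with $P$ and has positive spectrum. Taking logarithms, all the maps $k\mapsto\alpha^zk\beta^z$ commute with $P$. For imaginary $z$ they also commute with the Mazur maps and permute the phases, so they preserve each $S^q_w$. By analytic continuation this holds for all $z$. This gives the equality in \eqref{eq:orbit}. The inclusion is clear for $q=p$, and follows for the other $q$ because $\mu_{p,q}(w_1kw_2)=w_1\mu_{p,q}(k)w_2$. In particular $e^dS^q\sub S^q$, and $\mu_{p,q}(e^dS^p_w)=e^dS_w^q$ for $q<\infty$.

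\emph{A dense subset.} Choose a maximal family of nonzero $h_i\in\X$ with orthogonal left supports and orthogonal right supports. Let $v_i$ be their phases, and put $v=\sum v_i$, $l=vv^*$, $r=v^*v$. Then $(l,r)\in\fg$, and from now on $\Pi_0,\Pi_1,\Pi_2$ refer to this pair. By maximality $\Pi_0\X=0$. Since $\Pi_0=\lim_{t\to\infty}e^{-t(l,r)}$ in norm, $\Pi_0S^q=0$ for $q<\infty$. Also $\Pi_0S^\infty=0$, because norm limits of elements of $S^\infty$ are normed by $S^1$.

The pair $(l,r)$ grades $\fg$ as $\fg_+\oplus\fg_0\oplus\fg_-$, with $\fg_-$ given by \eqref{eq:minus}. For a countable set $I$ of indices, $v_I=\sum_{i\in I}v_i$ is a phase. Put $S_2^q=\bigcup_IS^q_{v_I}$, a linear space, and note that $S_2^p=\Pi_2\X$. For $d=(a,b)\in\fg_-$ and $k\in S_2^q$ we have $akb=\Pi_0e^dk=0$, so
\begin{equation}\label{eq:cell}
e^dk=k+d\cdot k.
\end{equation}
For $q<\infty$ let $\Omega^q$ be the set of all these elements, and let $\Y^q$ be the closed span of $S_2^q\cup\fg_-\cdot S_2^q$. We know that $\mu_{p,q}(\Omega^p)=\Omega^q$, and we claim that $\Omega^q$ is dense in $\Y^q$.

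By the density statement of Lemma~\ref{lem:mazur}, it suffices to show that
\[
\fg_-\cdot S_w^q\sub\overline{\fg_-\cdot k}
\]
whenever $k\in S^q_{v_I}$ has norm one and its phase $w$ has the same supports as $v_I$. Use the local notation at $\mu_{q,p}(k)$, so that $k=wD^{1/q}$. Let $B\sub A\oplus A^\op$ be the von Neumann algebra generated by the pairs $(x,x)$, $x\in J$. For $d=(a,b)\in\fg_-$ we have $[d,d_x]=(awxw^*,xb)$. Iterating,
\begin{equation}\label{eq:module}
(awyw^*,y'b)\in\fg_-\qquad((y,y')\in B).
\end{equation}
Apply Lemma~\ref{lem:pos} to the projection of $A\oplus A^\op$ onto the diagonal copy of $J$ given by $\frac12Q(y+y')$. It shows that $B$ is invariant under $(\sigma_t,\sigma_{-t})$, where $\sigma_t=\Ad D^{it}$. So for $x\in J_0$ we may take $y=\sigma_{-i/2q}(x)$ and $y'=\sigma_{i/2q}(x)$ in \eqref{eq:module}. The resulting element of $\fg_-$ sends $k$ to $d\cdot(wD^{1/2q}xD^{1/2q})$. This proves the claim.

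\emph{Linearity.} We show that $\Y^p=\X$. The grading and $\Pi_0\X=0$ show that $\Y^p$ is $\fg$-invariant. Let $p=1$, and let $X$ be the range of $P^*$. By the computation \eqref{eq:orth}, the annihilator of $\Y^1$ in $X$ lies in $\Pi_0M$. It thus annihilates $\X$ and is zero.

Let $p>2$, and let $\mathcal Z$ be the annihilator of $\Y^p$ in $\ran P^*$. It is $\fg$-invariant and contained in $\Pi_1L^{p'}$. Suppose $y\in\X$ and $j(y)\in\mathcal Z$. The map $j$ commutes with two-sided multiplication by unitaries, and $\Pi_1L^p$ is the $(-1)$-eigenspace of $k\mapsto(2l-1)k(2r-1)$. Hence $e^{itd}y\in\Pi_1L^p$ for all self-adjoint $d\in\fg$ and $t\in\mathbb R$.

Fix $h=h_i$ and let $w$ be the phase of $h+y$. By the above, $l_wy+yr_w\in\Pi_1L^p$, and so $\Pi_2(l_wh+hr_w)=2h$. Pairing with $j(h)$ gives $l_wh=h=hr_w$. Thus $h,y\in S_w^p$, and the phases $u$ of $h'=w^*h$ and $u'$ of $g=w^*j(y)$ belong to the algebra $J$ attached to $h+y$. By \eqref{eq:dx},
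\[
w(|h'|+|h'^*|)=d_{u^*}\cdot h\in\Y^p,\qquad w(|g|+|g^*|)=d_{u'^*}\cdot j(y)\in\mathcal Z.
\]
These two elements pair to zero. So $h$ and $y$ have orthogonal left supports and orthogonal right supports. As $i$ was arbitrary, $y\in\Pi_0\X=0$. Hence $\mathcal Z=0$ and $\Y^p=\X$.

It follows that $S^q=\mu_{p,q}(\overline{\Omega^p})=\overline{\Omega^q}=\Y^q$ is a closed linear subspace.

\emph{Complementation.} For $q>1$, apply (N) with $V=S^q$ and $Z=S^{q'}$. For $q=1$, let $X_2$ be the weak* closure of $S_2^\infty$ and put $Z=X_2+\fg_-\cdot v$. This space is weak* closed, since $d\mapsto d\cdot v$ is normal and isometric on $\fg_-$. For $x\in S_2^\infty$ we have $\fg_-\cdot x\sub\fg_-\cdot v$, by \eqref{eq:module}. So, by \eqref{eq:orbit} and \eqref{eq:cell}, $Z$ contains the phases of all elements of $\Omega^1$, and therefore norms $S^1$.

Suppose that $x+d\cdot v\in Z$ annihilates $S^1$, where $x\in X_2$ and $d=(a,b)\in\fg_-$. The linear space $S^1$ is $\fg$-invariant, so $x$ and $d^*\cdot(d\cdot v)=a^*av+vbb^*$ annihilate it as well. The compression of $x$ by the supports of $v_I$ lies in $S_{v_I}^\infty$, which is normed by $S^1_{v_I}$. Hence $x=0$. Pairing $a^*av+vbb^*$ with each $\mu_{p,1}(h_i)$ gives $d=0$. So (N) applies.
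\end{proof}

We finish with the $L^p$-version of Theorem~\ref{thm:main}. For a $W^*$-TRO $T$ put $L^p(T)=eL^p(\R_T)f$; this covers $L^p(M)$ by taking $T=M$. A normal conditional expectation $E$ on $\R_T$ induces completely positive contractive projections $E_p$ on $L^p(\R_T)$. They satisfy $E_p^*=E_{p'}$, and their ranges correspond under the Mazur maps (see \cite{HJX}).

\begin{corollary}\label{cor:Lp}
Let $1<p<\infty$, $p\ne2$, and let $P$ be a contractive projection on $L^p(T)$. Then the weak* closed span $X$ of the phases of $\ran P$ is a subtriple, and is the range of a normal contractive projection on $T$. If $Y$ is the $W^*$-TRO generated by $X$, there is a normal conditional expectation $E$ from $\R_T$ onto $\R_Y$ such that
\[
P=E_pP=PE_p\quad\text{on }L^p(T).
\]
If $P$ is $2$-contractive, then $X=Y$ and $P$ is the restriction of $E_p$. In particular $P$ is then completely contractive, and its range is completely isometric to $L^p(Y)$.
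\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Lp} to $k\mapsto P(ekf)$ on $L^p(\R_T)$. It shows that $S^1$ is the space of invariant functionals of a normal contractive projection on $T$. Proposition~\ref{prop:red} and Theorem~\ref{thm:main} provide $X$ and $E$, with $S^1\sub\ran E_1$. Therefore $\ran P\sub\ran E_p$ and $\ran P^*\sub\ran E_{p'}$, which gives the displayed identities. The isometries $e^{isL(x,x)}$, $x\in X$, preserve $S^1$ and hence $\ran P$. So $\ran P$ is stable under $L(x,y)$ for $x,y\in X$.

If $P$ is $2$-contractive, apply this last fact to $P\otimes\mathrm{id}_{M_2}$. Since
\[
L(x\otimes e_{12},y\otimes e_{22})(k\otimes e_{21})=xy^*k\otimes e_{11},
\]
$\ran P$ is a left module over $e\R_Ye$. The unitaries of this algebra then permute the phases, so $X=Y$. By Theorem~\ref{thm:main}, $S^1=E_1(L^1(T))$. Hence $\ran P=E_p(L^p(T))$, and $P=PE_p=E_p$ on $L^p(T)$.
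\end{proof}

The structure of completely contractive projections was previously known for $p=1$ (\cite{NO}) and for Schatten classes (\cite{LRR}). On general $L^p$-spaces it was known under the stronger assumption of $2$-positivity (\cite{AR}) or of contractive decomposability (\cite{Arh24}, \cite{Bof}). Arhancet (\cite{Arh26}) proved that $2$-contractive projections are completely contractive for $p=4,6$ and their conjugates, and for finite rank projections in the tracial case.

\end{document}
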